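# Sharp lower deviations for the maximum of branching random walks and branching Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, He and Mallein found the asymptotics of $\mathbb P(M_t\le\sqrt2\alpha t)$, for fixed $\alpha<1$, where $M_t$ is the maximum of binary branching Brownian motion. We prove sharp asymptotics for general non-lattice branching random walks and branching Lévy processes in the Schröder case, with extinction allowed. They hold uniformly in the level, from moderate deviations through the phase transition and beyond, and they confirm the power-law prefactor predicted by Derrida and Shi. We also describe the conditioned process. For binary branching Brownian motion we go past the leading order: we obtain two explicit correction terms above and at the transition, and a complete expansion below it.

## 1. Introduction

### Previous results

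Let $M_t$ be the maximum of standard binary branching Brownian motion (BBM). Put $\gamma=\sqrt2-1$ and $w(z)=\lim_t\mathbb P(M_t\le\sqrt2t-\frac3{2\sqrt2}\log t+z)$. Derrida and Shi found the exponential rate of the lower deviations [DS1] and predicted the prefactors [DS2]. Chen, He and Mallein [CHM] proved that, for fixed $\alpha$,

$$
\mathbb P(M_t\le\sqrt2\alpha t)\sim\begin{cases}C^{(1)}\big(\frac{\alpha+\gamma}{\sqrt2}t\big)^{3\gamma/2}e^{-2\gamma(1-\alpha)t},&-\gamma<\alpha<1,\\ C^{(2)}t^{3\gamma/4}e^{-(1+\gamma^2)t},&\alpha=-\gamma,\\ C(\alpha)\,t^{-1/2}e^{-(1+\alpha^2)t},&\alpha<-\gamma,\end{cases}\tag{1.1}
$$

where $C^{(1)}=\frac12\int e^{-\sqrt2\gamma z}w(z)^2dz$. They also treated moderate deviations and described the conditioned process. They stated asymptotics near $\alpha=-\gamma$ without proof, and expected similar results for offspring numbers $L\ge1$ with $\mathbb E[L\log^2L]<\infty$.

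Since then, Bai and Hartung [BH] have studied constraints on the first branching, and Ren, Song and Zhang [RSZ] have treated super-Brownian motion. For branching random walks, Derrida and Shi [DS2, §3] predicted a model-dependent power-law prefactor. To my knowledge only logarithmic asymptotics have been proved there, by Hu [Hu], Gantert and Höfelsauer [GH], and Chen and He [CH].

### What is new

1. **General models, uniformly in the level (Theorem 1).** We obtain exact equivalents for branching random walks and branching Lévy processes, including the whole critical window. This covers BBM with $\mathbb E[L\log_+^2L]<\infty$, even when $L=0$ is possible.
2. **The conditioned process (Theorem 2).** We describe it in total variation after the last common ancestor, and identify the limiting extremal process explicitly.
3. **Correction terms (Theorem 3).** All three lines of (1.1) are sharpened.

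Lattice walks, heavy left tails and the Böttcher case (at least two children at every step) are not covered.

The decomposition at the first branching comes from [DS2, CHM]. The exponent $\kappa$ below appears in [DS2, Hu]. Lemma 4 is in the spirit of Liu's bounds for smoothing transforms [Li], and Lemma 7 uses Stone's Fourier method [St].

## 2. Results

### 2.1 Setting

Time runs in $\mathbb T=\{0,1,2,\dots\}$ or $\mathbb T=[0,\infty)$, and we start with one particle at $0$. In discrete time, each particle is replaced after one step by an independent copy of a finite point process, shifted to its position. Siblings may be dependent. In continuous time, particles move as independent Lévy processes and are replaced in this way at a constant rate.

Let $Z_t$ be the set of particles at time $t$, with positions $X_u$. Put $N_t=|Z_t|$ and $M_t=\max_{u\in Z_t}X_u$. Assume $1<\mathbb EN_1<\infty$, so that $q_t=\mathbb P(N_t=0)\uparrow q<1$.

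**(H1)** For some $v\in\mathbb R$ and $b>0$, the law of $M_t-vt+b\log t$ given $N_t>0$ converges to a probability on $\mathbb R$.

This holds under Aïdékon's standard conditions (Section 6). **We subtract $vt$ from all positions, so that $v=0$**, except where the original frame is specified. Put $m_t=-b\log(1+t)$, and let $\pi$ be the weak limit of $\mathbb P(N_t>0,\,M_t-m_t\in\cdot)$.

For a measure $\rho$, write $\hat\rho(\lambda)=\int e^{-\lambda y}\rho(dy)$. With $0^0=1$, define

$$
\mu=\mathbb E\Big[\sum_{u\in Z_1}q^{N_1-1}\delta_{X_u}\Big],\qquad\Lambda=\log\hat\mu,\qquad\bar\lambda=\sup\Big\{\lambda\ge0:\mathbb E\sum_{u\in Z_1}e^{-\lambda X_u}<\infty\Big\}.
$$

**(H2)** The measure $\mu$ is not carried by any set $a+h\mathbb Z$, and $\Lambda(\kappa)=0$ for some $\kappa\in(0,\bar\lambda)$.

If $f$ is the generating function of $N_1$, then $\mu(\mathbb R)=f'(q)\in(0,1)$. Thus $\Lambda(0)<0$, and $\kappa$ is unique by convexity. Set

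$$
c=\Lambda'(\kappa)>0,\qquad\sigma_\lambda^2=\Lambda''(\lambda),\qquad\sigma=\sigma_\kappa,\qquad\beta=b\kappa .
$$

We study $p(t,x)=\mathbb P(N_t>0,\,M_t\le x)$ along sequences $(t,x)$ with $t\to\infty$, of two kinds.

* **Regime I.** The number $n=(m_t-x)/c$ tends to $\infty$, and $(n-t)/\sqrt t$ is bounded above. Here we put $\lambda=\kappa$.
* **Regime II.** We have $x=-t\Lambda'(\lambda)$, where $(\lambda-\kappa)\sqrt t\to\infty$ and $\lambda\le\lambda_1$ for a fixed $\lambda_1<\bar\lambda$.

Every sequence with $m_t-x\to\infty$ and $x\ge-t\Lambda'(\lambda_1)$ has a subsequence in one of these regimes. Throughout, $G$ is a standard Gaussian variable and $\varphi$ is its density.

### 2.2 Sharp asymptotics

**Theorem 1.** *Assume (H1) and (H2). The limits*

$$
C_*=\lim_{z\to\infty}e^{\kappa z}\pi((-\infty,-z]),\qquad\Phi(\lambda)=\lim_{t\to\infty}e^{-t\Lambda(\lambda)}\,\mathbb E[e^{-\lambda M_t};N_t>0]\quad(\kappa<\lambda<\bar\lambda)
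$$

*exist in $(0,\infty)$. In Regime I,*

$$
p(t,x)\sim C_*\,e^{\kappa x}\;\mathbb E\Big[\Big(t-n+\frac\sigma c\sqrt n\,G\Big)_+^\beta\Big].\tag{2.1}
$$

*In Regime II,*

$$
p(t,x)\sim\frac{\Phi(\lambda)}{\lambda\sigma_\lambda\sqrt{2\pi t}}\,e^{\lambda x+t\Lambda(\lambda)}.\tag{2.2}
$$

*Moreover, $\Phi(\lambda)\sim\kappa c\,C_*\,\Gamma(1+\beta)\,(c(\lambda-\kappa))^{-1-\beta}$ as $\lambda\downarrow\kappa$.*

In the original frame the transition occurs at speed $a_c=v-c$. For fixed $a\in(a_c,v)$, (2.1) reads

$$
\mathbb P(N_t>0,\,M_t\le at)\sim C_*\Big(\frac{a-a_c}{v-a_c}\,t\Big)^{\beta}e^{-\kappa(v-a)t}.
$$

This is the power of $t$ predicted in [DS2]. In the critical window $x=a_ct+\zeta\sigma\sqrt t$, the equivalent is $C_*(\sigma\sqrt t/c)^\beta\,\mathbb E[(\zeta+G)_+^\beta]\,e^{-\kappa(vt-x)}$.

### 2.3 The conditioned process

On $\{N_t>0\}$, let $\tau_t$ be the last integer time in $[0,t]$ at which $Z_t$ has a single ancestor. The *crown* $\mathcal C_t$ is the tree of ancestral paths of $Z_t$ over $[\tau_t,t]$, with time and space measured from that ancestor. It determines both $t-\tau_t$ and $\Theta_t=\sum_{u\in Z_t}\delta_{X_u-M_t}$.

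The last part of the next theorem uses the usual convergence of the unconditioned extremal process.

**(H3)** Given $N_t>0$, we have $(M_t-m_t,\Theta_t)\Rightarrow(Y+\max\mathcal L,\ \mathcal L-\max\mathcal L)$. Here $\mathcal L$ is a Poisson process of intensity $\theta e^{-\theta y}dy$, decorated by i.i.d. copies of a point process $\mathcal D$ with maximum $0$, and $Y$ is independent of $\mathcal L$.

This is known in discrete time under Aïdékon's conditions [Ma], and for binary BBM [ABBS, ABK].

**Theorem 2.** *Assume (H1) and (H2). In either regime, let $\mathbf E$ denote expectation given $\{N_t>0,M_t\le x\}$. The following hold under this conditioning.*

**(a)** *For the explicit law $\mathsf Q$ in (5.2) and every $y\ge0$,*

$$
\sup_{0\le F\le1}\big|\mathbf E[F(\mathcal C_t);\,\lambda(x-M_t)\ge y]-e^{-y}\mathsf Q(F)\big|\to0 .
$$

**(b)** *The time $\tau_t$ has four types of behaviour.*

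* *If $(t-n)/\sqrt t\to\infty$, then $c(\tau_t-n)/(\sigma\sqrt n)\Rightarrow G$.*
* *If $c(t-n)/(\sigma\sqrt t)\to\zeta\in\mathbb R$, then $c(t-\tau_t)/(\sigma\sqrt t)$ converges to the law on $(0,\infty)$ with density proportional to $r^\beta e^{-(r-\zeta)^2/2}$.*
* *In Regime II with $\lambda\to\kappa$, we have $c(\lambda-\kappa)(t-\tau_t)\Rightarrow\mathrm{Gamma}(1+\beta)$.*
* *If $\liminf\lambda>\kappa$, then $t-\tau_t$ is tight.*

**(c)** *If also (H3) holds and $\lambda\to\kappa$, then $(\kappa(x-M_t),\Theta_t)\Rightarrow(\mathbf e,\Theta^*)$, where $\mathbf e$ is standard exponential and independent of $\Theta^*$. To construct $\Theta^*$, sample $\Gamma^*\sim\mathrm{Gamma}(1+\kappa/\theta)$. Take an atom at $0$ and a Poisson process of intensity $\Gamma^*\theta e^{-\theta y}\mathbf 1_{y<0}\,dy$, and decorate all atoms by i.i.d. copies of $\mathcal D$.*

For binary BBM the shape parameter of $\Gamma^*$ is $\sqrt2$.

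### 2.4 Correction terms for binary BBM

Let $u(t,x)=\mathbb P(M_t\le x)$ for binary BBM in the original frame. Here $\Lambda(\lambda)=\lambda^2/2+\sqrt2\lambda-1$, $\kappa=\sqrt2\gamma$, $c=2$ and $\beta=3\gamma/2\in(\frac12,1)$. For $s\ge0$ define

$$
\ell(s)=\frac1{\sqrt2}\Big[\frac32\log(1+s)+\frac{3\sqrt\pi}{\sqrt{1+s}}-b_*\frac{\log(1+s)}{1+s}\Big],\qquad b_*=\frac98(5-6\log2).
$$

Put $H(s)=e^{\kappa\ell(s)}$ for $s\ge0$ and $H(s)=0$ for $s<0$. Let

$$
B_1=3\gamma\sqrt\pi,\qquad B_2=\frac{9\gamma}8\Big(6\log2-5+\frac1{\sqrt2}\Big),\qquad\mathfrak g_p=\mathbb E[G^p;G>0]=\frac{2^{p/2-1}}{\sqrt\pi}\Gamma\Big(\frac{p+1}2\Big).
$$

**Theorem 3.**

**(a)** *Fix $A,\delta_0>0$. Put $s_0=(x+\kappa t)/2$, $S=\max(s_0,\sqrt t)$ and $s_1=s_0+\ell(S)/2$. Uniformly for $-\kappa t-A\sqrt t\le x\le(\sqrt2-\delta_0)t$,*

$$
u(t,x)=C^{(1)}e^{-\kappa(\sqrt2t-x)}\;\mathbb E\big[H\big(s_1+\tfrac12\sqrt{t-s_1}\,G\big)\big]\,\big(1+O(1/S)\big).
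$$

**(b)** *For $-\gamma<\alpha<1$ and $s=(\alpha+\gamma)t/\sqrt2$,*

$$
u(t,\sqrt2\alpha t)=C^{(1)}s^\beta e^{-2\gamma(1-\alpha)t}\Big(1+\frac{B_1}{\sqrt s}+B_2\frac{\log s}s+O\Big(\frac1s\Big)\Big).
$$

**(c)** *With $s=\sqrt t/2$,*

$$
u(t,-\sqrt2\gamma t)=C^{(1)}s^\beta e^{-(1+\gamma^2)t}\Big(\mathfrak g_\beta+\frac{B_1\mathfrak g_{\beta-1/2}}{\sqrt s}+B_2\,\mathfrak g_{\beta-1}\frac{\log s}s+O\Big(\frac1s\Big)\Big).
$$

**(d)** *For $\alpha<-\gamma$, the quantity $\sqrt{2\pi t}\,e^{(1+\alpha^2)t}u(t,\sqrt2\alpha t)$ has a complete asymptotic expansion $\sum_{k\ge0}c_k(\alpha)t^{-k}$, with coefficients given in Section 7. Moreover, (2.2) holds with no upper bound on $\lambda$.*

In the proofs, $C$ and $\eta$ are positive constants that may change from line to line.

## 3. Decomposition and a priori bounds

For a measurable function $F$ of the crown with $0\le F\le1$, set

$$
\pi_s^F=\mathbb E[F(\mathcal C_s);N_s>0,M_s\in\cdot\,],\qquad\nu_s^F=\mathbb E[F(\mathcal C_s);N_s>0,\tau_s=0,M_s\in\cdot\,].
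$$

We omit $F$ when $F=1$. Define $\mu_r$ like $\mu$, with $q_r$ in place of $q$. Put $\mu_{s,j}=\mu_s*\mu_{s+1}*\dots*\mu_{s+j-1}$, with $\mu_{s,0}=\delta_0$.

The event $\tau_{s+1}\ge1$ means that exactly one particle of $Z_1$ has descendants at time $s+1$. The crown is then the crown of its subtree. The branching property therefore gives

$$
\pi^F_{s+1}=\mu_s*\pi^F_s+\nu^F_{s+1},\qquad\mathbb E[F(\mathcal C_t);N_t>0,\tau_t=j,M_t\in\cdot\,]=\mu_{t-j,j}*\nu^F_{t-j}.\tag{3.1}
$$

Since $q-q_{r+1}=f(q)-f(q_r)\le f'(q)(q-q_r)$ and $\sup_kkq^{k-1}<\infty$, we have

$$
0\le\mu-\mu_r\le Ce^{-\eta r}\,\mathbb E\sum_{u\in Z_1}\delta_{X_u}.\tag{3.2}
$$

Hence $\Pi_s(\lambda)=\prod_{i\ge0}\hat\mu_{s+i}(\lambda)/\hat\mu(\lambda)\in[0,1]$ is continuous in $\lambda$. It satisfies $1-\Pi_s(\lambda)\le Ce^{-\eta s}$, locally uniformly on $[0,\bar\lambda)$.

For $0\le\lambda<\bar\lambda$, we also have $\hat\pi_t(\lambda)\le(\mathbb E\sum_{u\in Z_1}e^{-\lambda X_u})^t$. This bound takes care of bounded times in what follows.

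**Lemma 4.** *For $0<\lambda<\kappa$ there is $C$ such that $V_t(z):=p(t,m_t+z)\le Ce^{\lambda z}$ for all $t\in\mathbb T$ and $z\in\mathbb R$.*

*Proof.* By (H1), $V^*(z)=\sup_tV_t(z)\to0$ as $z\to-\infty$. Branch at time $1$, use $m_{t+1}\le m_t$, and telescope the product:

$$
V_{t+1}(z)\le\mathbb E\Big[\prod_{u\in Z_1}\big(q_t+V_t(z-X_u)\big)-q_t^{N_1}\Big]\le\mathbb E\sum_{u\in Z_1}V_t(z-X_u)P_u(z),
$$

where $P_u(z)=\prod_{u'\ne u}\min\{1,\,q+V^*(z-X_{u'})\}$.

By dominated convergence, $h(z)=\mathbb E\sum_ue^{-\lambda X_u}P_u(z)$ tends to $\hat\mu(\lambda)<1$ as $z\to-\infty$. Choose $z_0$ with $h\le1$ on $(-\infty,-z_0]$. Then choose $C\ge e^{\lambda z_0}$ such that the claim holds for $t<1$.

Suppose the claim holds at time $t$. For $z\le-z_0$ we get $V_{t+1}(z)\le Ce^{\lambda z}h(z)\le Ce^{\lambda z}$. For $z>-z_0$ we have $Ce^{\lambda z}\ge1$. So the claim holds at time $t+1$. ∎

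Fix $\delta>0$ with $\kappa+2\delta<\min(2\kappa,\bar\lambda)$. Write $\Lambda_+=\max(\Lambda,0)$.

**Lemma 5.**

**(a)** *For $|\lambda-\kappa|\le\delta$ and all $s$, $\ \int e^{-\lambda z+\delta|z-m_s|}\nu_s(dz)\le Ce^{-\lambda m_s}$.*

**(b)** *As $s\to\infty$ and $\lambda\to\kappa$ jointly, $e^{\lambda m_s}\hat\nu_s(\lambda)\to K:=\hat\nu(\kappa)\in(0,\infty)$, where $\nu=\pi-\mu*\pi$.*

**(c)** *Fix $\lambda_1<\bar\lambda$. For all $\lambda\in(\kappa,\lambda_1]$ and all $s$, with $\varepsilon=\Lambda(\lambda)$,*

$$
e^{-\varepsilon s}\int e^{-\lambda z}(1+|z-m_s|)\,\nu_s(dz)\le C\varepsilon^{-\beta}e^{-\eta\varepsilon s}.
$$

*Proof.* Condition on $Z_1$ and on which of its particles have descendants at time $s+1$. On $\{N_{s+1}>0,\tau_{s+1}=0\}$ there are at least two such particles. Let $M',M''$ be the relative maxima of the first two subtrees. They are conditionally independent with law $\pi_s/(1-q_s)$, and

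$$
M_{s+1}\ge\min_{u\in Z_1}X_u+\tfrac12(M'+M'').
$$

Consequently,

$$
\hat\nu_{s+1}(\lambda)\le(1-q)^{-2}\,\mathbb E\Big[\sum_{u\in Z_1}e^{-\lambda X_u}\Big]\,\hat\pi_s(\lambda/2)^2.\tag{3.3}
$$

(a) Lemma 4 gives $\hat\pi_s(\lambda')\le Ce^{-\lambda'm_s}$ for each $\lambda'\in[0,\kappa)$. Apply (3.3) at $\kappa\pm2\delta$.

(b) By (3.1), (3.2) and $m_{s+1}-m_s\to0$, the measures $\nu_s(m_s+\cdot)$ converge weakly to $\nu$. So $\nu$ is a positive measure, of mass $(1-q)(1-f'(q))>0$. Part (a) supplies uniform integrability.

(c) For $\lambda\le\kappa+\delta$, use (a) and $(1+s)^{b\lambda}e^{-\varepsilon s/2}\le C\varepsilon^{-b\lambda}\le C\varepsilon^{-\beta}$. The last inequality holds because $\varepsilon\asymp\lambda-\kappa$.

For larger $\lambda$, note that $2\Lambda(\lambda/2)\le\Lambda(0)+\Lambda(\lambda)<\Lambda(\lambda)$. Thus $2\Lambda_+(\lambda/2)\le\Lambda_+(\lambda)$, with strict inequality if $\lambda>\kappa$. We claim that

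$$
\limsup_{s\to\infty}s^{-1}\log\hat\pi_s(\lambda)\le\Lambda_+(\lambda),\qquad0\le\lambda<\bar\lambda.\tag{3.4}
$$

For $\lambda<\kappa$ this follows from Lemma 4. It passes from $\lambda/2$ to $\lambda$ by (3.3) and the bound $\hat\pi_t(\lambda)\le\sum_je^{j\Lambda(\lambda)}\hat\nu_{t-j}(\lambda)$ from (3.1). This proves (3.4).

Hence $\limsup s^{-1}\log\hat\nu_s(\lambda)\le2\Lambda_+(\lambda/2)<\Lambda(\lambda)$ for $\lambda>\kappa$. If $\lambda_0\in[\kappa+\delta,\lambda_1]$ and $|\lambda-\lambda_0|\le h$, then

$$
(1+|z|)e^{-\lambda z}\le C_h\big(e^{-(\lambda_0-2h)z}+e^{-(\lambda_0+2h)z}\big).
$$

For small $h$, continuity of $\Lambda$ now gives (c) on this neighbourhood of $\lambda_0$. Compactness finishes the proof. ∎

**Lemma 6.** *The limit $\Phi(\lambda)$ exists, and is positive and continuous on $(\kappa,\bar\lambda)$. For every $a\in\mathbb T\cap[0,1)$,*

$$
\Phi(\lambda)=\sum_{s\in a+\mathbb N_0}e^{-s\Lambda(\lambda)}\Pi_s(\lambda)\hat\nu_s(\lambda).\tag{3.5}
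$$

*As $\lambda\downarrow\kappa$, $\Phi(\lambda)\sim K\,\Gamma(1+\beta)\Lambda(\lambda)^{-1-\beta}$.*

*Proof.* Call the sum $\Phi_a(\lambda)$. It is positive, and by Lemma 5(c) it is finite and continuous. By (3.1) and dominated convergence, $e^{-t\Lambda(\lambda)}\hat\pi_t(\lambda)\to\Phi_a(\lambda)$ along $t\in a+\mathbb N_0$.

To see that $\Phi_a$ does not depend on $a$, let $\Xi(h)=\mathbb E\sum_{u\in Z_h}q^{N_h-1}e^{-\lambda X_u}$. The branching property and $\mathbb Eq^{N_h}=q$ give $\Xi(h+h')=\Xi(h)\Xi(h')$. As $\Xi$ is locally bounded, $\Xi(h)=e^{h\Lambda(\lambda)}$. Branching at time $h$ gives

$$
\hat\pi_{t+h}(\lambda)\ge\mathbb E\Big[\sum_{u\in Z_h}q_t^{N_h-1}e^{-\lambda X_u}\Big]\hat\pi_t(\lambda),
$$

and the expectation tends to $\Xi(h)$ as $t\to\infty$. So $\Phi_{a+h\bmod1}\ge\Phi_a$ for all $a$ and $h$, and $\Phi_a$ is constant in $a$.

Finally, let $\varepsilon=\Lambda(\lambda)\to0$. If $\varepsilon s\to r>0$, then $s^{b(\lambda-\kappa)}\to1$, so Lemma 5(b) gives $\varepsilon^\beta\Pi_s(\lambda)\hat\nu_s(\lambda)\to Kr^\beta$. With the domination from Lemma 5(c), we get $\varepsilon^{1+\beta}\Phi(\lambda)\to K\int_0^\infty r^\beta e^{-r}dr$. ∎

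## 4. A local limit theorem for the common ancestral line

**Lemma 7.** *Let $J\subset(0,\bar\lambda)$ be compact. As $j\to\infty$, uniformly in $\lambda\in J$, $s\in\mathbb T$ and $y\in\mathbb R$,*

$$
\mu_{s,j}((-\infty,y])=\frac{e^{\lambda y+j\Lambda(\lambda)}}{\lambda\sigma_\lambda\sqrt j}\Big[\Pi_s(\lambda)\,\varphi\Big(\frac{y+j\Lambda'(\lambda)}{\sigma_\lambda\sqrt j}\Big)+o(1)\Big].\tag{4.1}
$$

*Moreover, for all $j\ge0$,*

$$
\mu_{s,j}((-\infty,y])\le C(1+j)^{-1/2}e^{\lambda y+j\Lambda(\lambda)}.\tag{4.2}
$$

*Proof.* The measure $\rho(dz)=e^{-\lambda z-j\Lambda(\lambda)}\mu_{s,j}(dz)$ has Fourier transform $\prod_{k<j}\chi_{s+k}$, where $\chi_r(\xi)=\hat\mu_r(\lambda-i\xi)/\hat\mu(\lambda)$. Define $\chi$ in the same way from $\mu$.

The function $\chi$ is the characteristic function of a non-lattice law with mean $-\Lambda'(\lambda)$, variance $\sigma_\lambda^2$, and third absolute moment bounded on $J$. By compactness, for each $\xi_1$ we have $|\chi(\xi)|\le e^{-\eta\xi^2}$ for $|\xi|\le\xi_1$ and $\lambda\in J$.

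By (3.2), $|\chi_r-\chi|+|\chi_r'-\chi'|\le Ce^{-\eta r}$. Choose $\xi_0>0$ with $|\chi|\ge1/2$ on $[-\xi_0,\xi_0]$. On this interval $\prod_{k<j}(\chi_{s+k}/\chi)$ has a uniformly bounded derivative, so

$$
\prod_{k<j}\chi_{s+k}(\xi)=\chi(\xi)^j\big(\Pi_s(\lambda)+O(|\xi|+e^{-\eta j})\big).
$$

For $\xi_0\le|\xi|\le\xi_1$, the product is $O(e^{-\eta j})$.

Let $\mathcal H$ be the class of continuous integrable functions with compactly supported Fourier transform. For $h\in\mathcal H$, Fourier inversion and the substitution $\xi\mapsto\xi/\sqrt j$ give, uniformly,

$$
\sqrt j\int h(z-y)\rho(dz)=\frac{\Pi_s(\lambda)}{\sigma_\lambda}\,\varphi\Big(\frac{y+j\Lambda'(\lambda)}{\sigma_\lambda\sqrt j}\Big)\int h+o(1).\tag{4.3}
$$

The function $h_\lambda(z)=e^{\lambda z}\mathbf 1_{z\le0}$ can be squeezed between two members of $\mathcal H$ with arbitrarily close integrals. Indeed, first squeeze it between exponentially decaying Lipschitz functions, and then convolve these with a narrow Fejér kernel. The resulting error is $o(1)/(1+z^2)$, and $1/(1+z^2)$ is bounded by a multiple of a sum of two translated Fejér kernels.

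Since $h_\lambda$ is monotone in $\lambda$, finitely many such pairs serve all $\lambda\in J$. So (4.3) holds uniformly for $h=h_\lambda$, which is (4.1). The bound (4.2) follows from (4.1) for large $j$, and from Markov's inequality for bounded $j$. ∎

## 5. Proofs of Theorems 1 and 2

Below, $j$ ranges over the integers in $[0,t]$, and $s=t-j$. For $y\ge0$, (3.1) gives

$$
T_j^F(y):=\mathbb E[F(\mathcal C_t);N_t>0,\tau_t=j,M_t\le x-y]=\int\mu_{s,j}((-\infty,x-y-z])\,\nu_s^F(dz).\tag{5.1}
$$

Write $T_j=T_j^1(0)$, so that $T_j^F(y)\le T_j$. Define the weights

$$
\omega_j=\frac{e^{\kappa x}}{\kappa\sigma\sqrt n}\,\varphi\Big(\frac{c(j-n)}{\sigma\sqrt n}\Big)\ \text{ in Regime I},\qquad\omega_j=\frac{e^{\lambda x+j\Lambda(\lambda)}}{\lambda\sigma_\lambda\sqrt{2\pi t}}\,\Pi_s(\lambda)\ \text{ in Regime II},
$$

and the law

$$
\mathsf Q(F)=\frac{\sum_j\omega_j\,\hat\nu^F_{t-j}(\lambda)}{\sum_j\omega_j\,\hat\nu_{t-j}(\lambda)}.\tag{5.2}
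$$

Let $R$ be the right side of (2.1) or (2.2), with $C_*$ defined for now as $K/(\kappa c)$.

**Proposition 8.** *In both regimes, $\sum_j\omega_j\hat\nu_s(\lambda)\sim R$. Moreover, uniformly in $F$ and in bounded $y\ge0$,*

$$
\sum_j\big|T_j^F(y)-e^{-\lambda y}\omega_j\hat\nu_s^F(\lambda)\big|=o(R).\tag{5.3}
$$

*Proof in Regime I.* Put $S=\max(t-n,\sqrt n)$ and $j=n+r\sqrt n$. Since $(t-n)/\sqrt n$ is bounded below, $R\asymp e^{\kappa x}S^\beta$. Also $1+s\le CS(1+|r|)$, and

$$
x-m_s=-cn-d_j,\qquad\text{where }\ 0\le d_j:=m_s-m_t\le b\log(1+j).
$$

*Terms with $|r|>A$.* Apply (4.2) and Lemma 5(a) at the parameter $\kappa+h$, with $h=-\operatorname{sgn}(r)/\sqrt{j\vee n}$. Since $\Lambda(\kappa+h)\le ch+Ch^2$ and $|h|d_j\le C$, we obtain

$$
T_j\le\frac{Ce^{\kappa x}(1+s)^\beta}{\sqrt{1+j}}\exp\Big(-\frac{c|j-n|}{\sqrt{j\vee n}}\Big).
$$

For $n/2\le j\le2n$, this is at most $CRn^{-1/2}(1+|r|)^\beta e^{-c|r|/2}$. For the other $j$, it is at most $CR(j\vee n)^\beta e^{-c\sqrt{j\vee n}/2}$. Hence

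$$
\sum_{|r|>A}T_j\le R\,\big(Ce^{-\eta A}+o(1)\big).
$$

By Lemma 5(a), the same bound holds for $\sum_{|r|>A}\omega_j\hat\nu_s(\kappa)$.

*Terms with $|r|\le A$.* Insert (4.1), with $\lambda=\kappa$, into (5.1). The argument of $\varphi$ is

$$
\frac{c(j-n)-d_j-y-(z-m_s)}{\sigma\sqrt j}=\frac{cr}\sigma+o(1)\,(1+|z-m_s|).
$$

Since $\varphi$ is Lipschitz, Lemma 5(a) gives

$$
\big|T_j^F(y)-e^{-\kappa y}\omega_j\hat\nu^F_s(\kappa)\big|\le Ce^{\kappa x}n^{-1/2}(1+s)^\beta\big(o(1)+e^{-\eta s}\big).
$$

These errors sum to $o(R)$. Letting $A\to\infty$ proves (5.3).

*Total mass.* By Lemma 5(a,b), for each $\epsilon>0$ we have $|\hat\nu_s(\kappa)-Ks^\beta|\le\epsilon s^\beta+C_\epsilon$. The functions $r\mapsto S^{-\beta}(t-n-r\sqrt n)_+^\beta$ are locally equicontinuous and bounded by $C(1+|r|)^\beta$. A Riemann sum therefore gives

$$
\sum_j\omega_j\hat\nu_s(\kappa)=\frac{Ke^{\kappa x}}{\kappa\sigma}\int\varphi(cr/\sigma)\,(t-n-r\sqrt n)_+^\beta\,dr+o(R)=R+o(R).
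$$

*Proof in Regime II.* Put $\varepsilon=\Lambda(\lambda)$ and $E_t=t^{-1/2}e^{\lambda x+t\varepsilon}$. Then $\varepsilon$ is bounded and $\varepsilon\sqrt t\to\infty$. By Lemma 6, $R\asymp E_t\varepsilon^{-1-\beta}$.

By (4.2) and Lemma 5(c),

$$
T_j+\omega_j\hat\nu_s(\lambda)\le CE_t\sqrt{\frac{1+t}{1+j}}\;\varepsilon^{-\beta}e^{-\eta\varepsilon s}.
$$

Splitting at $s=t/2$, we see that the terms with $s>A/\varepsilon$ sum to at most

$$
CR\big(e^{-\eta A}+\sqrt t\,e^{-\eta\varepsilon t/2}\big)=R\big(Ce^{-\eta A}+o(1)\big).
$$

For $s\le A/\varepsilon=o(\sqrt t)$, insert (4.1) into (5.1). The argument of $\varphi$ is

$$
-\frac{s\Lambda'(\lambda)+y+z}{\sigma_\lambda\sqrt j}=o(1)\,(1+|z-m_s|).
$$

By Lemma 5(c), each corresponding term of (5.3) is $o(E_t\varepsilon^{-\beta})$, uniformly. There are $O(1/\varepsilon)$ such terms, so (5.3) follows on letting $A\to\infty$.

Finally, $\sum_j\omega_j\hat\nu_s(\lambda)\sim R$ by (3.5), because the terms of (3.5) with $s>t$ sum to $O(\varepsilon^{-1-\beta}e^{-\eta\varepsilon t})$. ∎

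**Proof of Theorem 1.** Proposition 8 with $F=1$ and $y=0$ gives (2.1) and (2.2), with $C_*=K/(\kappa c)$.

Now take $x=m_t-z$, where $z\to\infty$ with $\pi(\{-z\})=0$, and let $t$ grow fast enough in terms of $z$. Then (2.1) gives $e^{\kappa z}\pi((-\infty,-z])\to K/(\kappa c)$. Monotonicity extends this to all $z$, which identifies $C_*$. The assertions about $\Phi$ follow from Lemma 6. ∎

**Proof of Theorem 2.** Part (a) follows by dividing (5.3) by $p(t,x)\sim R$.

Under $\mathsf Q$, the probability that $\tau_t=j$ is proportional to $\omega_j\hat\nu_{t-j}(\lambda)$. Restricting the Riemann sums in Proposition 8 and Lemma 6 to intervals gives the first three limits in (b). Lemma 5(c) gives the tightness in the last case.

For (c), let $F=g(\Theta)$ with $g$ continuous and $0\le g\le1$. By (H3), $\pi_s^F(m_s+\cdot)$ has a weak limit $\pi^F$. As in Lemma 5(b),

$$
e^{\lambda m_s}\hat\nu^F_s(\lambda)\to\hat\nu^F(\kappa)\quad\text{as }s\to\infty,\ \lambda\to\kappa,\qquad\text{where }\nu^F=\pi^F-\mu*\pi^F.
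$$

By (b), applied along subsequences, $t-\tau_t\to\infty$ in probability. Hence $\mathsf Q(F)\to\hat\nu^F(\kappa)/\hat\nu(\kappa)$.

For $0<\lambda'<\kappa$, the transform $\hat\pi(\lambda')$ is finite by Lemma 4. Cancelling the common factors $1-\hat\mu(\lambda')$ and $(1-q)\mathbb Ee^{-\lambda'Y}$ gives

$$
\frac{\hat\nu^F(\lambda')}{\hat\nu(\lambda')}=\frac{\hat\pi^F(\lambda')}{\hat\pi(\lambda')}=\frac{\mathbb E[g(\mathcal L-\max\mathcal L)\,e^{-\lambda'\max\mathcal L}]}{\mathbb E[e^{-\lambda'\max\mathcal L}]}.
$$

The two outer expressions are continuous at $\lambda'=\kappa$, so they agree there.

The variable $\mathbf e'=e^{-\theta\max\mathcal L}$ is standard exponential. Given $\mathbf e'$, the other Poisson atoms, seen from the maximum, form a Poisson process of intensity $\mathbf e'\theta e^{-\theta y}\mathbf 1_{y<0}\,dy$. Weighting by $(\mathbf e')^{\kappa/\theta}$ turns the law of $\mathbf e'$ into $\mathrm{Gamma}(1+\kappa/\theta)$. Thus $\mathsf Q(F)\to\mathbb E\,g(\Theta^*)$, and (a) gives the joint convergence. ∎

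## 6. Models satisfying the hypotheses

**Discrete time.** In the original frame, suppose the walk is non-lattice. Suppose there are $\theta>0$ and $v$ such that, with $V_u=\theta(v-X_u)$ and sums taken over $Z_1$,

$$
\mathbb E\sum e^{-V_u}=1,\quad\mathbb E\sum V_ue^{-V_u}=0,\quad\mathbb E\sum V_u^2e^{-V_u}<\infty,\quad\mathbb E\big[W\log_+^2W+\tilde W\log_+\tilde W\big]<\infty.\tag{6.1}
$$

Here $W=\sum e^{-V_u}$ and $\tilde W=\sum(V_u)_+e^{-V_u}$. Aïdékon [Aï, Theorem 1.1] proved that, along integers $k$ and with $\max\emptyset=-\infty$,

$$
\mathbb P\big(M_k\le vk-\tfrac3{2\theta}\log k+z\big)\to w(z)=\mathbb E\exp(-C_0De^{-\theta z}),
$$

where $C_0>0$ and the limit $D$ of the derivative martingale is positive on survival. So (H1) holds with $b=3/(2\theta)$, and $\beta=3\kappa/(2\theta)$.

**Continuous time.** The same conditions on $Z_1$ imply (H1). Take $v=0$. The measures $\mathbb E\sum_{u\in Z_t}e^{\theta X_u}\delta_{X_u}$ form a convolution semigroup, so they are all centred probabilities with finite variance. Hence, along every rational time lattice, the derivative martingale converges and the additive martingale tends to $0$ [BK].

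For rational $h$, this gives $D=\sum_{u\in Z_h}e^{\theta X_u}D^{(u)}$ with independent copies $D^{(u)}$ of $D$. Therefore $w(z)=\mathbb E\prod_{u\in Z_h}w(z-X_u)$. By right-continuity this identity holds for all $h\ge0$. Branching at time $h\in[0,1]$ then yields

$$
|\mathbb P(M_{k+h}\le m_k+z)-w(z)|\le\mathbb E[N_h]\,\sup_{z'}|\mathbb P(M_k\le m_k+z')-w(z')|.
$$

The supremum tends to $0$, because the functions are monotone, $w$ is continuous, and $q_k\to q=w(-\infty)$. This proves (H1).

**BBM with general offspring.** Let particles branch at rate $1$ into $L\ge0$ children, with $\mathsf m=\mathbb EL>1$ and $\mathbb E[L\log_+^2L]<\infty$. The first three conditions in (6.1) hold with $\theta=v=\sqrt{2(\mathsf m-1)}$.

For the fourth, let $\psi(y)=y\log^2(e+y)$. This function is convex and satisfies $\psi(yy')\le4\psi(y)\psi(y')$. The condition $\mathbb E\psi(L)<\infty$ is equivalent to $\mathbb E\psi(N_1)<\infty$ [AN, §III.6]. Given the genealogy, each $Y_u=(1+|V_u|)e^{-V_u}$ has a fixed law with all moments. Jensen's inequality gives $\mathbb E\psi(\sum_uY_u)\le C\,\mathbb E\psi(N_1)<\infty$, as required.

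Finally, $\mu$ is a Gaussian measure of mass $e^{-\varrho}$, where $\varrho=1-\mathbb E[Lq^{L-1}]>0$. So (H2) holds with $\bar\lambda=\infty$ and

$$
\Lambda(\lambda)=\frac{\lambda^2}2+v\lambda-\varrho,\qquad\kappa=\sqrt{v^2+2\varrho}-v,\qquad\beta=\frac32\Big(\sqrt{1+\frac\varrho{\mathsf m-1}}-1\Big).
$$

## 7. Proof of Theorem 3

We work with binary BBM in the original frame. Then $\partial_tu=\frac12\partial_x^2u+u^2-u$ and $\frac12w''+\sqrt2w'+w^2-w=0$. Integrating $(e^{2\sqrt2z}w')'=2e^{2\sqrt2z}w(1-w)$ shows that $0<w'\le w/\sqrt2$.

We use two known results, rescaled in space by $\sqrt2$.

* An, Henderson and Ryzhik [AHR, Theorem 2.1]: there is a function $\varsigma$ with $\sup_z|u(s,\varsigma(s)+z)-w(z)|\le C/s$.
* Graham [Gr]: the median of $M_s$ is $\sqrt2s-\ell(s)+\text{const}+O(1/s)$. The $s^{-1/2}$ term was predicted by Ebert and van Saarloos and proved by Nolen, Roquejoffre and Ryzhik. The $(\log s)/s$ term was predicted by Berestycki, Brunet and Derrida.

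Put $U(s,z)=u(s,\sqrt2s-\ell(s)+z)$. Since $w'$ is positive and bounded, these results combine to give

$$
\sup_z|U(s,z)-w(z)|\le C/(1+s).\tag{7.1}
$$

The additive constant is fixed by the definition of $w$. We need a weighted version of (7.1) behind the front.

**Lemma 9.** *Let $g_s(z)=e^{-\kappa z}U(s,z)^2$ and $g(z)=e^{-\kappa z}w(z)^2$. For all $s\ge0$ and $z\in\mathbb R$,*

$$
g(z)+(1+s)\,|g_s(z)-g(z)|\le Ce^{-\kappa|z|/4}.
$$

*Proof.* Lemma 4 gives $U+w\le C\min(1,e^{3\kappa z/4})$. So it suffices to prove that $\Delta=U-w$ satisfies $|\Delta|\le Ce^{\kappa z/2}/(1+s)$ for $z\le0$. We have

$$
\mathcal P\Delta:=\partial_s\Delta-\tfrac12\partial_z^2\Delta-(\sqrt2-\ell')\partial_z\Delta+(1-U-w)\Delta=-\ell'w'.
$$

Let $\bar\Delta=e^{\kappa z/2}/(1+s)$. Then $|\ell'w'|\le C\bar\Delta$ for $z\le0$, and

$$
\mathcal P\bar\Delta=\Big(-\Lambda(\kappa/2)-\frac1{1+s}+\frac\kappa2\ell'-U-w\Big)\bar\Delta.
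$$

Since $\Lambda(\kappa/2)<0$, there is a quadrant $\{s\ge s_*,\,z\le-z_*\}$ on which $\mathcal P\bar\Delta\ge\eta\bar\Delta$ and $U+w\le1$. On its boundary, $|\Delta|\le C\bar\Delta$ by (7.1) and Lemma 4. The maximum principle for bounded functions gives $|\Delta|\le C\bar\Delta$ in the quadrant. On the rest of $\{z\le0\}$, the bound follows directly from (7.1) and Lemma 4. ∎

Let $k_r$ be the centred Gaussian density of variance $r$. Decomposing at the first branching gives

$$
u(t,x)=e^{-t}\int_0^\infty k_t(x-y)\,dy+\int_0^t\!\!\int e^{-(t-s)}k_{t-s}(x-y)\,u(s,y)^2\,dy\,ds.\tag{7.2}
$$

**Proof of (a).** Use the identity $e^{-r}k_r(y+\sqrt2r)=e^{\kappa y}k_r(y+2r)$, and substitute $y=\sqrt2s-\ell(s)+z$ in the double integral. This gives

$$
e^{\kappa(\sqrt2t-x)}u(t,x)=O(t^{-1/2})+\int_0^t\!\!\int H(s)\,g_s(z)\,k_{t-s}\big(2(s_0-s)+\ell(s)-z\big)\,dz\,ds.\tag{7.3}
$$

The first term is $O(S^{\beta-1})$, because $\beta>1/2$ and $S\le t$.

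Put $T=t-s_1\asymp t$ and $s=s_1+\frac12\sqrt T\zeta$. Let $D=\ell(s)-\ell(S)$ and $d=D-z$. The argument of the kernel is then $-\sqrt T\zeta+d$.

By Lemma 9 and Gaussian decay, the region where $|z|>\log^2t$ or $|\zeta|>\log t$ contributes less than any negative power of $t$. On the remaining region, Taylor's formula gives

$$
k_{t-s}(-\sqrt T\zeta+d)\,ds=\frac12\varphi(\zeta)\Big[1+\frac{4\zeta d+\zeta-\zeta^3}{4\sqrt T}+O\Big(\frac{(1+d^2)(1+\zeta^6)}T\Big)\Big]d\zeta,\tag{7.4}
$$

and the bracket is bounded there. We now regard $\zeta$ as a standard Gaussian variable.

The density of $s$ on $[0,S/2]$ is at most $C/S$. So by Lemma 9, replacing $g_s$ by $g$ costs at most $C\,\mathbb E[(1+s)^{\beta-1};s\ge0]=O(S^{\beta-1})$. After this replacement, the cut-offs can be removed at negligible cost.

For $s\ge0$ we have $H(s)\asymp(1+s)^\beta$ and $|\ell'(s)|\le C/(1+s)$. For $y>0$ we have $|y^\beta-1|+y^\beta|\log y|\le C|y-1|$. Taking $y=(1+s)/(1+S)$, and setting $D=0$ for $s<0$, we obtain for all real $s$

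$$
|H(s)-H(S)|+H(s)|D|\le CS^{\beta-1}|s-S|,\qquad H(s)(1+D^2)\le CS^{\beta-1}(S+|s-S|).
$$

Also $|s-S|\le C\sqrt t\,(1+|\zeta|)$. For $i=1,3$, it follows that

$$
\mathbb E[H(s)\zeta^i]=\mathbb E[(H(s)-H(S))\zeta^i]=O(S^{\beta-1}\sqrt t),\qquad\mathbb E[H(s)|\zeta D|]=O(S^{\beta-1}\sqrt t).
$$

So the middle term in (7.4) contributes $O(S^{\beta-1})$. The last term contributes $O(S^\beta/t)=O(S^{\beta-1})$.

Thus (7.3) equals $\frac12\big(\int g\big)\,\mathbb EH(s)+O(S^{\beta-1})$. Since $\frac12\int g=C^{(1)}$ and $\mathbb EH(s)\asymp S^\beta$, this proves (a).

**Proof of (b).** For $y\ge1$,

$$
H(y)=y^\beta+B_1y^{\beta-1/2}-\gamma b_*\,y^{\beta-1}\log y+O(y^{\beta-1}).\tag{7.5}
$$

Here $S=s_0=s\asymp t$ and $s_1=s+\frac3{4\sqrt2}\log s+O(1)$. Since $H''(y)=O(y^{\beta-2})$, the expectation in (a) is $H(s_1)+O(t^{\beta-1})$. Insert $s_1$ into (7.5). The coefficient of $s^{\beta-1}\log s$ is $\frac{3\beta}{4\sqrt2}-\gamma b_*=B_2$, which gives (b).

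**Proof of (c).** Now $s_0=0$ and $S=2s$. Hence $s_1=\frac3{4\sqrt2}\log s+O(1)$ and $\frac12\sqrt{t-s_1}=s\,(1+O(s^{-2}\log s))$.

Insert (7.5) into the expectation in (a). All its terms are integrable on $0<y<1$, so that range contributes $O(1/s)$.

For $p>-1$, the function $a\mapsto\int_0^\infty y^p\varphi(y-a)\,dy$ is smooth and equals $\mathfrak g_p$ at $0$. For $p=\beta$, its derivative at $0$ is $\beta\mathfrak g_{\beta-1}$. The expectation is therefore

$$
s^\beta\mathfrak g_\beta+\beta s_1s^{\beta-1}\mathfrak g_{\beta-1}+B_1s^{\beta-1/2}\mathfrak g_{\beta-1/2}-\gamma b_*\,\mathfrak g_{\beta-1}s^{\beta-1}\log s+O(s^{\beta-1}).
$$

Since $2\kappa=1+\gamma^2$, this proves (c).

**Proof of (d).** Put $\lambda=-\sqrt2\alpha>\kappa$. Completing the square in (7.2) gives

$$
\sqrt{2\pi t}\,e^{(1+\alpha^2)t}u(t,-\lambda t)=\int_{s<t}\Big(1-\frac st\Big)^{-1/2}\exp\Big(-\frac{(y+\lambda s)^2}{2(t-s)}\Big)\,Q(ds,dy),\tag{7.6}
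$$

where

$$
Q(ds,dy)=\delta_0(ds)\,e^{-\lambda y}\mathbf 1_{y>0}\,dy+Q_s(dy)\,ds,\qquad Q_s(dy)=e^{(1-\lambda^2/2)s-\lambda y}u(s,y)^2dy.
$$

The function $u(s,\cdot)^2$ is the distribution function of the maximum of two independent copies of $M_s$. Bounding that maximum below by the average gives, for $\lambda'>0$,

$$
\lambda'\int e^{-\lambda'y}u(s,y)^2dy\le\big(\mathbb Ee^{-\lambda'M_s/2}\big)^2.\tag{7.7}
$$

Apply this with $\lambda'=\lambda\pm\eta$. By (3.4) and $2\Lambda_+(\lambda/2)<\Lambda(\lambda)$, we get $\int e^{\eta|y|}Q_s(dy)\le Ce^{-\eta s}$ for small $\eta$.

So the part $s>t/2$ of (7.6) is exponentially small. For $s\le t/2$, every derivative of the integrand with respect to $1/t$ is bounded by a polynomial in $s$ and $|y|$. Taylor's formula gives the expansion, with

$$
c_k(\alpha)=\frac1{k!}\int\partial_\epsilon^k\Big[(1-\epsilon s)^{-1/2}\exp\Big(-\frac{\epsilon(y+\lambda s)^2}{2(1-\epsilon s)}\Big)\Big]_{\epsilon=0}dQ.
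$$

In particular, $c_0=\int dQ$ and $c_1=\frac12\int\big(s-(y+\lambda s)^2\big)\,dQ$. Comparison with (2.2) shows that $c_0=\Phi(\lambda)/\lambda$.

It remains to prove (2.2) when $\lambda\to\infty$. Since $M_s$ dominates a single Brownian particle, (7.7) gives $Q_s(\mathbb R)\le\lambda^{-1}e^{(1-\lambda^2/4)s}$. So the part $s>0$ contributes $O(\lambda^{-3})$ both to (7.6) and to $c_0$. The atom at $s=0$ contributes $\lambda^{-1}+O(\lambda^{-3})$ to both. Their ratio tends to $1$, which is (2.2). ∎

## References

[Aï] E. Aïdékon, Convergence in law of the minimum of a branching random walk, *Ann. Probab.* 41 (2013), 1362–1426.

[ABBS] E. Aïdékon, J. Berestycki, É. Brunet, Z. Shi, Branching Brownian motion seen from its tip, *Probab. Theory Related Fields* 157 (2013).

[ABK] L.-P. Arguin, A. Bovier, N. Kistler, The extremal process of branching Brownian motion, *Probab. Theory Related Fields* 157 (2013).

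[AHR] J. An, C. Henderson, L. Ryzhik, Front location determines convergence rate to traveling waves, arXiv:2307.09523.

[AN] K. B. Athreya, P. E. Ney, *Branching Processes*, Springer, 1972.

[BH] Y. Bai, L. Hartung, Refined large deviation principle for branching Brownian motion conditioned to have a low maximum, arXiv:2102.09513.

[BK] J. D. Biggins, A. E. Kyprianou, Measure change in multitype branching, *Adv. Appl. Probab.* 36 (2004).

[CH] X. Chen, H. He, Lower deviation and moderate deviation probabilities for maximum of a branching random walk, *Ann. Inst. H. Poincaré Probab. Statist.* 56 (2020), 2507–2539.

[CHM] X. Chen, H. He, B. Mallein, Branching Brownian motion conditioned on small maximum, arXiv:2007.00405.

[DS1] B. Derrida, Z. Shi, Large deviations for the rightmost position in a branching Brownian motion, arXiv:1702.08505.

[DS2] B. Derrida, Z. Shi, Slower deviations of the branching Brownian motion and of branching random walks, arXiv:1705.02277.

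[GH] N. Gantert, T. Höfelsauer, Large deviations for the maximum of a branching random walk, arXiv:1802.03960.

[Gr] C. Graham, Precise asymptotics for Fisher–KPP fronts, *Nonlinearity* 32 (2019), 1967–1998.

[Hu] Y. Hu, How big is the minimum of a branching random walk?, *Ann. Inst. H. Poincaré Probab. Statist.* 52 (2016), 233–260.

[Li] Q. Liu, Asymptotic properties and absolute continuity of laws stable by random weighted mean, *Stochastic Process. Appl.* 95 (2001).

[Ma] T. Madaule, Convergence in law for the branching random walk seen from its tip, *J. Theoret. Probab.* 30 (2017).

[RSZ] Y.-X. Ren, R. Song, R. Zhang, Lower deviation for the supremum of the support of super-Brownian motion, arXiv:2212.04178.

[St] C. Stone, On local and ratio limit theorems, *Proc. Fifth Berkeley Symp. Math. Statist. Probab.*, Vol. II, 1967.
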